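\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\sln}{\mathfrak{sl}_n}

\begin{document}

\title{A Lower Bound for the Degrees of Lie Identities of Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that in characteristic zero every polynomial identity of the Lie
algebra $\sln$ has degree at least $(9n-1)/4$. For identities with a long
alternating segment we obtain an asymptotically sharp bound.
\end{abstract}

\section{Introduction}

Our main result is a lower bound for the least degree $d_n$ of a nonzero Lie
polynomial vanishing on $\sln(K)$, where $K$ is a field of characteristic zero
and $n\ge2$:
\[
d_n\ge\frac{9n-1}{4}.
\]
The least degree of an associative identity of $n\times n$ matrices is $2n$, so
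the two degrees differ by an amount linear in $n$. The problem of finding $d_n$
exactly is not solved here: the upper bound remains $4n-3$. We do obtain the
lower bound $4n-o(n)$ for identities that have an alternating segment containing
all but $o(n)$ of the variables.

The associative problem was solved by Amitsur and Levitzki~[1]. Kostant~[2]
connected their theorem with the cohomology of $\mathfrak{gl}_n$, Swan~[3] proved
it by means of Eulerian trails, and Rosset~[4] by means of matrices over a
Grassmann algebra. We use all three of these ideas. Leron~[5] showed that for
$n\ge3$ the associative identities of degree $2n+1$ follow from the standard one.
Computations in degree $2n+2$ for small $n$ are surveyed in~[6].

Less is known about Lie identities. Razmyslov~[7] described those of
$\mathfrak{sl}_2$, for which $d_2=5$. Kostant~[8] found standard identities for
all representations of reductive Lie algebras; applied to the adjoint
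representation, they give Lie identities of $\sln$ of degree about $4n$. Lie
identities of matrices close to the standard one were also studied by
Benediktovich and Zalesskii, and we claim no novelty for the upper bound or for
the case of one non-alternating variable. The lower bounds for $d_n$ known to the
author come from the associative results above and have the form $2n+O(1)$.

In Section~2 we recall the facts about Grassmann matrices that we need and
the upper bound for $d_n$.

In Section~3 we show that an identity of degree $2n+k$, $k<n$, has an
alternating segment omitting at most $3k$ variables. We then move letters of
the segment into the gaps between the other variables. For a Lie polynomial the
sums of the resulting coefficients are binomial coefficients up to a common factor
and signs (Lemma~5).

In Section~4 we derive difference equations for the same coefficients from
vanishing on matrices (Lemma~6). In low degree these equations are incompatible
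with Lemma~5. This gives Theorems~1 and~2.

\section{Matrices over a Grassmann Algebra}

We regard Lie polynomials as elements of the free associative algebra.
Linearization turns a nonzero Lie identity into a nonzero multilinear Lie identity
of no greater degree. A multilinear Lie polynomial of degree at least two vanishes
on $\sln(K)$ if and only if it vanishes on the full matrix algebra $M_n=M_n(K)$.
We write $f(w)$ for the coefficient of a word $w$ in a polynomial $f$.

A matrix over a Grassmann algebra is {\it odd} if its entries are odd, and
{\it generic} if its entries are distinct generators. For an odd matrix $\psi$,
moving the first factor to the end shows that $\tr\psi^{2i}=0$ for $i\ge1$. The
traces of odd powers anticommute. We use the following form of the theorem
of~[1]; see~[4].

\medskip
{\bf The Amitsur--Levitzki Theorem.}
{\sl The algebra $M_n$ has no nonzero identity of degree less than $2n$. Every
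odd $n\times n$ matrix $\psi$ satisfies $\psi^{2n}=0$.}

\medskip
The invariant exterior forms on $\mathfrak{gl}_\mu$ make up the exterior algebra
freely generated by the trace forms of degrees $1,3,\dots,2\mu-1$ (see~[2]). We
need one consequence of this classical fact.

\medskip
{\bf Lemma 1.}
{\sl Let $\psi$ be a generic $\mu\times\mu$ matrix, $\mu\ge2$, and let
$a+b=4\mu-4$ with $a,b\ge0$. The product $\tr\psi^a\,\tr\psi^b$ takes opposite
nonzero values at $a=2\mu-1$ and $a=2\mu-3$, and is zero for all other $a$.}

\medskip
{\sc Proof.}
If the product is nonzero, then $a,b\le2\mu-1$. The case $a=b=2\mu-2$ gives zero.
In the two remaining cases we have the product of two distinct free odd
generators, in the two possible orders. $\square$

\medskip
Let $f$ be multilinear in $x_1,\dots,x_c,y_1,\dots,y_j$. For a vector
$\alpha=(\alpha_1,\dots,\alpha_j)$ of nonnegative integers with sum
$|\alpha|\le c$, put $\alpha_0=c-|\alpha|$. For $\pi\in S_j$ define
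\[
C_\pi(\alpha)=\sum_{\sigma\in S_c}\sgn(\sigma)\,
f(X_1y_{\pi(1)}X_2y_{\pi(2)}\cdots X_jy_{\pi(j)}X_0),
\]
where $X_1\cdots X_jX_0=x_{\sigma(1)}\cdots x_{\sigma(c)}$ and $X_i$ has length
$\alpha_i$. For the identity permutation $\pi$ we write $C(\alpha)$. We put
$C(\alpha)=0$ for all other integer vectors $\alpha$.

If $f$ is an identity of $M_n$, then
\begin{equation}
\sum_{\pi,\alpha}C_\pi(\alpha)\,
\psi^{\alpha_1}Y_{\pi(1)}\cdots\psi^{\alpha_j}Y_{\pi(j)}\psi^{\alpha_0}=0
\label{main}
\end{equation}
for every odd $n\times n$ matrix $\psi$ and all $Y_i\in M_n$. Indeed, write
$\psi=\sum\xi_aA_a$ with $\xi_a$ odd and $A_a\in M_n$. The left-hand side is then
$\sum\xi_{a_1}\cdots\xi_{a_c}f(A_{a_1},\dots,A_{a_c},Y_1,\dots,Y_j)$.

For completeness we prove the upper bound $d_n\le4n-3$.

\medskip
{\bf Lemma 2.}
{\sl The nonzero Lie polynomial
\[
\sum_{\sigma\in S_{4n-4}}\sgn(\sigma)\,
(\ad x_{\sigma(1)})\cdots(\ad x_{\sigma(4n-4)})\,y
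\]
vanishes on $M_n$ for $n\ge2$.}

\medskip
{\sc Proof.}
Put $\psi=\sum\xi_aA_a$ with distinct generators $\xi_a$. Since
$(\sum\xi_a\ad A_a)^2=\ad\psi^2$, we must show that $(\ad\psi^2)^{2n-2}Y=0$. As
$\psi^{2n}=0$, this expression is a multiple of $\psi^{2n-2}Y\psi^{2n-2}$.

Linearizing $\psi^{2n}=0$ gives $\sum_a\psi^a\chi\psi^{2n-1-a}=0$ for odd $\chi$.
First take $\chi=\psi Y$ and multiply on the left by $\psi^{2n-4}$. Then take
$\chi=\eta Y$ with a new generator $\eta$, cancel $\eta$, and multiply on the
left by $\psi^{2n-3}$. We obtain
\[
\psi^{2n-3}Y\psi^{2n-1}\pm\psi^{2n-2}Y\psi^{2n-2}+\psi^{2n-1}Y\psi^{2n-3}=0
\]
with both signs. Hence the middle term vanishes. $\square$

\section{Alternating Segments}

Let $f$ be multilinear, and let $u,v$ be words such that $uv$ has no repeated
letter. Denote the remaining variables, in some order, by $x_1,\dots,x_c$, and put
\[
A_f(u,v)=\sum_{\sigma\in S_c}\sgn(\sigma)\,
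f(u\,x_{\sigma(1)}\cdots x_{\sigma(c)}\,v).
\]
If $A_f(u,v)\ne0$, we say that $f$ has an {\it alternating segment omitting
$|u|+|v|$ variables}. We denote the empty word by $1$. Since
$A_f(u,v)=\sum_i\pm A_f(ux_i,v)$, a nonempty alternating segment can always be
shortened by one letter.

\medskip
{\bf Lemma 3.}
{\sl A nonzero multilinear identity $f$ of $M_n$ of degree $2n+k$, $0\le k<n$,
has an alternating segment omitting exactly $3k$ variables.}

\medskip
{\sc Proof.}
It is enough to omit at most $3k$ variables. We use induction on $n$. For $n=1$
the polynomial $f$ is a multiple of a commutator.

Let $n\ge2$, and let $p,a,b$ be distinct variables. Consider the polynomials
\[
g_1=\sum_w\bigl(f(pawb)+f(awbp)\bigr)w,\qquad
g_2=\sum_w\bigl(f(pabw)+f(apbw)\bigr)w,
\]
where $w$ runs over the multilinear words in the other variables. Both are
identities of $M_{n-1}$. To see this, index the rows and columns by
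$0,\dots,n-1$ and give the other variables values supported on the indices
$1,\dots,n-1$. For $p=e_{00}$, $a=e_{0i}$, $b=e_{i'0}$, the $(0,0)$ entry of $f$
is the $(i,i')$ entry of $g_1$. For $p=a=e_{00}$, $b=e_{0i}$, the $(0,i')$ entry
of $f$ is the $(i,i')$ entry of $g_2$.

These polynomials have degree $2(n-1)+(k-1)$. If one of them is nonzero, then
$k\ge1$ by the Amitsur--Levitzki theorem, and by induction it has an alternating
segment omitting at most $3(k-1)$ variables. The corresponding nonzero sum is a
sum of two numbers $A_f(u,v)$ with $|u|+|v|\le3k$. One of them is nonzero.

Suppose instead that $g_1=g_2=0$ for all $p,a,b$. Then $f(w)$ changes sign both
under a cyclic shift of $w$ by one letter and under the transposition of its first
two letters. Conjugating this transposition by cyclic shifts, we see that $f(w)$
changes sign under every adjacent transposition. Thus $f$ is alternating and
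$A_f(1,1)\ne0$. $\square$

\medskip
{\bf Lemma 4.}
{\sl Suppose that a multilinear Lie identity $f$ of $M_n$ has an alternating
segment omitting $j$ variables. Then there are a multilinear Lie identity $f'$ of
the same degree and a word $u'$ of length $j$ with $A_{f'}(u',1)\ne0$.}

\medskip
{\sc Proof.}
Let $A_f(u,v)\ne0$. We may assume that $v=yv'$ with $y$ a variable. Write $\sim$
for equality modulo cyclic shifts of words, and take a new variable $x_0$. There
is a unique multilinear $f'$ with $fx_0\sim f'y$.

Repeated use of $[a,b]c\sim[c,a]b\sim[b,c]a$ shows that $f'$ is a Lie polynomial.
On $M_n$ we have $\tr(f'y)=\tr(fx_0)=0$, so $f'$ is an identity. Finally,
$f'(v'x_0uX)=f(uXyv')$ for every word $X$ in the variables of the segment. So we
can take $u'=v'x_0u$. $\square$

\medskip
The next lemma is where the Lie property is essential.

\medskip
{\bf Lemma 5.}
{\sl Let $f$ be a multilinear Lie polynomial in $x_1,\dots,x_c,y_1,\dots,y_j$,
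where $j\ge1$ and $c$ is even. Then}
\[
\sum_\alpha C(\alpha)\,z^{|\alpha|}=C(0)\,(1-z^2)^{c/2}.
\]

{\sc Proof.}
Let $*$ denote the shuffle product of words, which is associative and commutative,
and let $\overline V$ be the reverse of a word $V$. By the Jacobi identity we can
write
\[
f=\sum_w g(w)\,[w_1,[w_2,\dots,[w_{c+j-1},y_j]\dots]],
\]
where $w=w_1\cdots w_{c+j-1}$ runs over the multilinear words in the variables
other than $y_j$ (see~[9]). Extend $g$ linearly. Expanding the commutators gives
\[
f(Uy_jV)=(-1)^{|V|}g(U*\overline V).
\]

Put $Y=y_1\cdots y_{j-1}$, and let $s+t=c$. Then
\[
\sum_{|\alpha|=s}C(\alpha)=(-1)^t\sum_\sigma\sgn(\sigma)\,
g\bigl(Y*(x_{\sigma(1)}\cdots x_{\sigma(s)})*
(x_{\sigma(c)}\cdots x_{\sigma(s+1)})\bigr).
\]
Reversing the last word contributes the sign $(-1)^{t(t-1)/2}$. The sum of the
signs of the $(s,t)$-shuffles is the Gaussian binomial coefficient $\binom ct_q$
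at $q=-1$. Hence the right-hand side equals
\[
(-1)^{t+t(t-1)/2}\binom ct_{-1}\gamma,\qquad
\gamma=\sum_\sigma\sgn(\sigma)\,g\bigl(Y*(x_{\sigma(1)}\cdots x_{\sigma(c)})\bigr).
\]
By the $q$-binomial theorem, the factor in front of $\gamma$ is the coefficient of
$z^t$ in $\prod_{i=0}^{c-1}(1-(-1)^iz)=(1-z^2)^{c/2}$. Therefore
$\sum C(\alpha)z^{|\alpha|}=\gamma\,(z^2-1)^{c/2}$. Setting $z=0$ identifies the
constant. $\square$

\section{Difference Equations and the Degree Bounds}

In this section $f$ is a nonzero multilinear identity of $M_n$ in
$x_1,\dots,x_c$, $y_1,\dots,y_j$, of degree
\[
N=c+j=2n+k,\qquad k\ge0.
\]
To a vector $\alpha$ we attach the formal word
\[
w_\alpha=\psi^{\alpha_1}y_1\psi^{\alpha_2}y_2\cdots\psi^{\alpha_j}y_j\psi^{\alpha_0}.
\]
We call $\psi^{\alpha_i}$, $1\le i\le j$, its {\it $i$th gap}, and
$\psi^{\alpha_0}$ its {\it tail}. For $S\subset\{1,\dots,j\}$ we write $1_S$ for
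the indicator vector of $S$.

A {\it marking} of $\alpha$ consists of a nonempty set
$I=\{i_1<\dots<i_l\}\subset\{1,\dots,j\}$ and integers $p_h$ with
$2\le p_h\le\alpha_{i_h}$. The first $p_h$ letters of the gap $i_h$ form the
{\it $h$th run}. Let $L_0$ be the number of letters before the first run. For
$1\le h<l$, let $L_h$ be the number of letters between the runs $h$ and $h+1$.

Put $\varepsilon_1=1$ if $L_0$ is odd, and for $h\ge2$ put $\varepsilon_h=1$ if
$L_{h-1}$ is even. In the other cases put $\varepsilon_h=0$. The {\it gain} and
the {\it width} of the marking are
\[
G=\sum_{h=1}^l(p_h-1-\varepsilon_h),\qquad
W=\sum_{h=1}^l2\lfloor p_h/2\rfloor .
\]
They do not change if the lengths of unmarked gaps change by even numbers.

\medskip
{\bf Lemma 6.}
{\sl If $\alpha$ has a marking with $G\ge k+1$ and $W\le\alpha_0$, then}
\[
\sum_{S\subset I}(-1)^{|S|}C(\alpha-2\cdot1_S)=0.
\]

{\sc Proof.}
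We construct a substitution in~\eqref{main} for which each of $l$ diagonal blocks
is used twice, once for a run and once in the tail.

Put $\mu_h=\lfloor p_h/2\rfloor+1$ and $q_h=2\mu_h-3$. At the end of the tail
reserve subwords of lengths $q_l,\dots,q_1$, in this order, separated by single
letters. This takes $\sum q_h+l-1=W-1$ letters. The letters outside the runs and
the reserved subwords will be called {\it connecting letters}. They consist of the
$l-1$ separating letters and subwords $Q_0,\dots,Q_l$ of lengths $L_0,\dots,L_l$.
Here $Q_l$ lies between the last run and the first reserved subword. For $h\ge1$
the subword $Q_h$ contains $y_{i_h}$, so $L_h\ge1$. We have
\begin{equation}
N=\sum_{h=1}^l(p_h+q_h)+(l-1)+\sum_{h=0}^lL_h.
\label{count}
\end{equation}

Take disjoint index sets $B_h$ of sizes $\mu_h$ and any indices
$a_h,b_h,a'_h,b'_h\in B_h$. Represent the connecting letters by the arcs of the
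following walks:
\begin{itemize}
\item $Q_0$ by a walk from an initial vertex $o$ to $a_1$, with $o=a_1$ if $L_0=0$;
\item $Q_h$, $1\le h<l$, by a walk from $b_h$ to $a_{h+1}$;
\item $Q_l$ by a walk from $b_l$ to $a'_l$;
\item the letter between the reserved subwords $h+1$ and $h$ by an arc from
$b'_{h+1}$ to $a'_h$.
\end{itemize}
All other vertices of these walks are new and distinct. Each new vertex is visited
once and carries at most one loop. By alternating loops and ordinary arcs, and
omitting one loop when parity requires it, we can do this with
$\lceil L_0/2\rceil$ new vertices for $Q_0$ and $\lfloor L_h/2\rfloor$ for $Q_h$,
$h\ge1$.

By~\eqref{count}, the total number $\nu$ of indices satisfies
\[
2\nu\le\sum_{h=1}^l(q_h+3)+\sum_{h=0}^lL_h-l+\sum_{h=1}^l\varepsilon_h+1
=N+2-G\le2n+1.
\]
Here the final $1$ in the first expression allows for an even $L_l$. Thus
$\nu\le n$, and we may regard all the vertices as indices of $M_n$.

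Let $Y_i$ be the matrix unit of the arc representing $y_i$. Let $\psi_h$ be a
generic matrix on $B_h$. Define $\psi$ to be the sum of the $\psi_h$ and of the
matrix units of the remaining connecting arcs, each unit multiplied by its own
Grassmann generator. All generators are taken distinct. In the $(o,b'_1)$ entry
of~\eqref{main}, extract the part that contains the generator of every such arc and
has degree $p_h+q_h$ in the entries of $\psi_h$ for every $h$.

A contributing product uses each connecting arc exactly once. We claim that it
uses them in the order in which they occur in $w_\alpha$. Contract each $B_h$ to a
point, so that the product determines an Eulerian trail starting at $o$. There is
no choice at a new vertex or at $B_1$. On first reaching $B_h$, $h\ge2$, the trail
can either follow $Q_h$ or return to $B_{h-1}$. In the second case it could never
reach $B_h$ again, because $Q_{h-1}$ has been used, and $Q_h$ would be missed.
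This proves the claim.

The only remaining freedom is to divide the $p_h+q_h$ factors $\psi_h$ between the
two visits to $B_h$. We obtain
\begin{equation}
\sum_{u_h+v_h=p_h+q_h}\pm\,C(\alpha^u)
\prod_{h=1}^l(\psi_h^{u_h})_{a_hb_h}(\psi_h^{v_h})_{a'_hb'_h}=0,
\label{entries}
\end{equation}
where $\alpha^u$ is obtained by replacing each $\alpha_{i_h}$ with
$\alpha_{i_h}-p_h+u_h$. The sign comes from reordering Grassmann generators. It
depends only on the parities of the $u_h$, and not on the chosen indices.

Now combine the equations~\eqref{entries} for different choices of indices. For
each $h$, sum over $a'_h=b'_h$. If $p_h$ is odd, also sum over $a_h=b_h$. If $p_h$
is even, multiply by $(\psi_h)_{b_ha_h}$ and sum over $a_h$ and $b_h$. Up to a
sign independent of $u$, the $h$th factor becomes
\[
\tr\psi_h^{\,4\mu_h-4-v_h}\ \tr\psi_h^{v_h}.
\]
By Lemma~1 it vanishes unless $v_h=q_h$ or $v_h=q_h+2$, that is, unless $u_h=p_h$
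or $u_h=p_h-2$. In these two cases it has opposite nonzero values. All surviving
terms carry the same sign in~\eqref{entries}. The factors for different $h$ involve
disjoint sets of generators, so their product is nonzero. Its scalar coefficient
must therefore vanish, and this is the required relation. $\square$

\medskip
{\bf Lemma 7.}
{\sl Let $j+k$ be even, and let $m=(m_1,\dots,m_j)$ be a vector of nonnegative
integers with $|m|=j+k+2$. Then $m$ has a marking with}
\[
G\ge k+1,\qquad W\le\min(j+k,\ 2k+2).
\]

{\sc Proof.}
First mark the whole of every gap with $m_i\ge2$. An unmarked gap of length one,
together with the following letter $y_i$, contributes two letters and does not
affect parity. So $\varepsilon_h=1$ is possible only if there is an empty gap
between the $h$th run and the preceding run, or the start of the word if $h=1$.
Hence
\[
G\ge\sum_{m_i\ge2}(m_i-1)-\#\{i:m_i=0\}=|m|-j=k+2.
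\]
In particular, the set of marked gaps is nonempty.

The width of this marking is even and at most $|m|$. If it equals $|m|$, then all
$p_h$ are even. In that case decrease $p_l$ by one if $p_l\ge4$, and delete the
last run if $p_l=2$. The width drops by two and the gain by at most one. Thus
there is a marking with $G\ge k+1$ and $W\le j+k$.

For the other bound, choose a marking with $G\ge k+1$ and $\sum p_h$ minimal. It
has no run with $p_h=2$ and $\varepsilon_h=1$: such a run contributes nothing to
$G$, and deleting it does not change the value of $\varepsilon$ for the next run.
Moreover $G=k+1$, since shortening the last run by one letter, or deleting it if
$p_l=2$, lowers $G$ by exactly one. For all pairs $(p_h,\varepsilon_h)\ne(2,1)$ we
have
\[
2\lfloor p_h/2\rfloor\le2(p_h-1-\varepsilon_h).
\]
So $W\le2G=2k+2$. Of the two markings we take the one of smaller width. $\square$

\medskip
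We can now compare the difference equations with Lemma~5.

\medskip
{\bf Theorem 1.}
{\sl Suppose that a multilinear Lie identity of $\sln(K)$ of degree $N$ has an
alternating segment of even length omitting $j\ge1$ variables. Then}
\[
N\ge4n-3j\qquad\mbox{\sl and}\qquad N\ge3n-j-1.
\]

{\sc Proof.}
By Lemma~4 we may assume that $C(0)\ne0$. The number $c=N-j$ is even, and so are
\[
s=j+k+2,\qquad W_0=\min(j+k,\ 2k+2).
\]
Suppose that $c\ge s+W_0$. Consider the polynomial
\[
R(z_1,\dots,z_j)=\prod_{i=1}^j(1-z_i^2)\cdot
\sum_\alpha C(\alpha)z_1^{\alpha_1}\cdots z_j^{\alpha_j}.
\]
Its coefficient at the exponent $m$ is
\begin{equation}
\sum_{S\subset\{1,\dots,j\}}(-1)^{|S|}C(m-2\cdot1_S).
\label{coef}
\end{equation}

Let $|m|=s$, and choose a marking of $m$ by Lemma~7. Group the terms
of~\eqref{coef} according to $S'=S\setminus I$, and put $\alpha=m-2\cdot1_{S'}$. If
$\alpha$ has a negative entry, every term of the group is zero. Otherwise the same
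data form a marking of $\alpha$ with the same gain and width, and
$\alpha_0\ge c-s\ge W_0$. The group then sums to zero by Lemma~6. Thus $R$ has no
terms of degree $s$.

On the other hand, Lemma~5 gives
\[
R(z,\dots,z)=C(0)(1-z^2)^{c/2+j}.
\]
The coefficient of $z^s$ here is nonzero, because $s$ is even and $s\le c$. This
is a contradiction.

By parity, we conclude that $c\le s+W_0-2$. That is, $c\le2j+2k$ and
$c\le j+3k+2$. Substituting $c=N-j$ and $k=N-2n$ gives the two inequalities.
$\square$

\medskip
For $j=1$ the first inequality is attained by the identity of Lemma~2. Since a
segment can be shortened to even length, every Lie identity with an alternating
segment omitting $o(n)$ variables has degree at least $4n-o(n)$. The second
inequality gives the general bound.

\medskip
{\bf Theorem 2.}
{\sl For $n\ge2$, the least degree $d_n$ of a nonzero polynomial identity of the
Lie algebra $\sln$ over a field of characteristic zero satisfies}
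\[
\frac{9n-1}{4}\le d_n\le4n-3.
\]

{\sc Proof.}
The upper bound is Lemma~2. Let $f$ be a nonzero multilinear Lie identity of
degree $N=2n+k$. Then $k\ge0$, and there is nothing to prove if $k\ge n$. So let
$k<n$. By Lemma~3, $f$ has an alternating segment omitting $3k$ variables. Its
length $2(n-k)$ is even.

The full alternation of a Lie polynomial of degree at least three is zero by the
Jacobi identity, so $k\ge1$. Theorem~1 with $j=3k$ gives
\[
2n+k\ge3n-3k-1.
\]
Hence $k\ge(n-1)/4$, and $N\ge(9n-1)/4$. $\square$

\bigskip
{\bf References.}

[1] Amitsur~S.~A. and Levitzki~J., Minimal identities for algebras,
Proc. Amer. Math. Soc., 1950, vol.~1, 449--463.

[2] Kostant~B., A theorem of Frobenius, a theorem of Amitsur--Levitski and
cohomology theory, J. Math. Mech., 1958, vol.~7, 237--264.

[3] Swan~R.~G., An application of graph theory to algebra,
Proc. Amer. Math. Soc., 1963, vol.~14, 367--373.

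[4] Rosset~S., A new proof of the Amitsur--Levitski identity,
Israel J. Math., 1976, vol.~23, 187--188.

[5] Leron~U., Multilinear identities of the matrix ring,
Trans. Amer. Math. Soc., 1973, vol.~183, 175--202.

[6] Benanti~F., Demmel~J., Drensky~V., and Koev~P., Computational approach to
polynomial identities of matrices --- a survey, in: Polynomial Identities and
Combinatorial Methods, Dekker, New York, 2003, 141--178.

[7] Razmyslov~Yu.~P., Finite basing of the identities of a matrix algebra of
second order over a field of characteristic zero,
Algebra and Logic, 1973, vol.~12, 47--63.

[8] Kostant~B., A Lie algebra generalization of the Amitsur--Levitski theorem,
Adv. Math., 1981, vol.~40, 155--175.

[9] Reutenauer~C., Free Lie Algebras, Clarendon Press, Oxford, 1993.

\end{document}
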